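# Prompt cusps free the thermal-relic reach of neutrino telescopes from the Galactic Centre profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forecasts in which neutrino telescopes reach the thermal relic cross-section assume an NFW profile in the inner Galaxy, and they weaken severely if the halo has a core. We add the nearly isotropic neutrino flux from prompt cusps, the dense remnants of the first collapsed peaks, and compute the kinetic decoupling temperature that sets its size. We derive a closed-form lower bound on the resulting gain in sensitivity, valid for any annihilation spectrum in a power-law detector model. For a KM3NeT-like detector and masses of 1–100 TeV, the cusps alone give 0.65–1.4 times the sensitivity obtained from a smooth NFW halo, and 7–16 times that from a Burkert halo. If the NFW halo is also present, the sensitivity improves by at least 1.2–1.7. The TRIDENT projection of $5\times10^{-27}\,{\rm cm^3\,s^{-1}}$ at 10 TeV becomes $3.7\times10^{-27}\,{\rm cm^3\,s^{-1}}$ for NFW and $5.4\times10^{-27}\,{\rm cm^3\,s^{-1}}$ for an arbitrary inner profile. The latter reaches the thermal value even if the cusps have only a quarter of their predicted luminosity.

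## 1 Introduction

If dark matter (DM) is a thermal relic annihilating in the $s$-wave, its abundance fixes the cross-section at $\langle\sigma v\rangle_{\rm th}\simeq2.2\times10^{-26}\,{\rm cm^3\,s^{-1}}$ [1]. Neutrinos are the hardest Standard Model final state to observe, so a general test of this hypothesis depends on neutrino telescopes [2, 3].

These experiments are approaching the target. The IceCube line search gives limits of order $10^{-24}\,{\rm cm^3\,s^{-1}}$ [4]. A recast of IceCube's Galactic plane data improves on them by a factor of a few, or by up to an order of magnitude after subtracting a model of the Galactic emission [5]. Miranda et al. [6] found that KM3NeT can reach the thermal value for $m_\chi\gtrsim1$ TeV. The strongest projection we know of is for TRIDENT, $5\times10^{-27}\,{\rm cm^3\,s^{-1}}$ at 10 TeV [7].

All these numbers assume that the Navarro–Frenk–White (NFW) profile continues into the Galactic Centre. Ref. [6] identifies this as its largest uncertainty and loses a factor of about 5 with a cored Burkert profile. A null result would therefore leave the thermal hypothesis open.

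The same DM candidate has another source of annihilation. Each peak of the primordial density field collapses into a *prompt cusp* with $\rho\propto r^{-3/2}$, and many of these survive until today [8]. Delos and White showed that they dominate the annihilation rate outside the densest regions [9], and Ref. [10] used them to set limits from the isotropic gamma-ray background. The idea of an isotropic cusp signal, and the cusp model used below, are due to these authors. Isotropic and substructure neutrino fluxes have been studied with conventional halo models [2, 3, 11, 12], but to our knowledge not with prompt cusps.

Here we compute the cusp flux for DM coupled to neutrinos and derive an inequality that converts a Galactic Centre forecast into one independent of the inner halo. The calculation is analytic, and every number follows from the displayed formulas and the cited inputs.

Section 2 gives the signal and background, and Sec. 3 the detector model and the inequality. Section 4 presents the sensitivities and their uncertainties. Section 5 considers two particle models, and Sec. 6 concludes.

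## 2 Neutrino flux: signal and background

### 2.1 The smooth halo

At an angle $\psi$ from the Galactic Centre the neutrino intensity is

$$\frac{dI}{dE}=\frac{\langle\sigma v\rangle}{8\pi m_\chi^2}\,J(\psi)\,\frac{dN}{dE},\qquad J=\int\rho^2\,dl .\tag{2.1}$$

For Dirac DM, $\langle\sigma v\rangle$ denotes half the $\chi\bar\chi$ cross-section. We use the NFW halo of Ref. [6], $\rho=\rho_s(r/r_s)^{-1}(1+r/r_s)^{-2}$, with $r_s=20$ kpc and a local density of $0.4\ {\rm GeV\,cm^{-3}}$ at $R=8.5$ kpc. Substituting $r=R\sin\psi/\sin\alpha$ gives

$$J(\psi)=J_0\,\frac{K(\psi)}{\sin\psi},\qquad K(\psi)=\frac1\pi\int_\psi^\pi\left(\frac{\sin\alpha}{\sin\alpha+(R/r_s)\sin\psi}\right)^4d\alpha,\tag{2.2}$$

where $J_0=\pi\rho_s^2r_s^2/R=5.44\times10^{22}\ {\rm GeV^2\,cm^{-5}}$.

As a cored alternative we take the Burkert profile $\rho=\rho_B(1+y)^{-1}(1+y^2)^{-1}$, with $y=r/r_B$ and $r_B=12.67$ kpc [13]. The same local density requires $\rho_B=0.969\ {\rm GeV\,cm^{-3}}$. Its J-factor is largest at the centre, where

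$$J_B(0)=\rho_B^2r_B\left(\frac\pi8+0.334\right)=0.49\,J_0 .\tag{2.3}$$

The two terms are the parts of the line of sight beyond and in front of the centre.

### 2.2 Prompt cusps

The cusp luminosity of a region is proportional to its DM mass $M$, so that $\int\rho^2dV=f\rho_{\rm eff}M$. We take three results from Refs. [9, 10].

1. For a standard thermal history, with the Planck power spectrum extended to small scales,
$$\rho_{\rm eff}\simeq0.08\,L^5\bar\rho_0,\qquad L=36+\ln\frac{m_\chi T_d}{{\rm GeV}^2}.\tag{2.4}$$
Here $T_d$ is the kinetic decoupling temperature and $\bar\rho_0=1.257\times10^{-6}\ {\rm GeV\,cm^{-3}}$ is the mean DM density. The time dependence of $\rho_{\rm eff}$ is negligible at the redshifts of interest.
2. The fraction of cusps that form and survive is $f=0.5\pm0.1$.
3. After tidal stripping and stellar encounters [14], Galactic cusps supply about half the energy flux of extragalactic ones, averaged over $|b|>20^\circ$ and $|l|>80^\circ$. This is quoted for $m_\chi=100$ GeV, and the cusps of heavier DM are less disrupted.

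Write $n(\ln E)=E\,dN/dE$ and $x=\ln(1+z)$. The cusp intensity is then

$$E\frac{dI_c}{dE}=\frac{\langle\sigma v\rangle}{8\pi m_\chi^2}\,J_H\left[\eta\,n(\ln E)+\int_0^\infty dx\,\frac{H_0}{H}\,n(\ln E+x)\right],\qquad J_H=f\rho_{\rm eff}\,\bar\rho_0\frac{c}{H_0}.\tag{2.5}$$

The first term is Galactic and the second extragalactic. We use $H_0=67.7\ {\rm km\,s^{-1}Mpc^{-1}}$ and $\Omega_m=0.31$.

Weighting Eq. (2.5) by energy, the extragalactic term contributes $\int_0^\infty e^{-x}(H_0/H)\,dx=0.53$ in the units in which the Galactic term contributes $\eta$. Item 3 thus gives $\eta\simeq0.26$.

We apply this value to the whole sky. The directions in item 3 sample only radii beyond about 8 kpc. This outer halo looks the same in opposite directions, and matter further in can only add to the flux. Equation (2.5) therefore contains no assumption about the inner profile.

### 2.3 Kinetic decoupling

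The interaction that produces neutrinos also keeps DM in kinetic equilibrium with them. Consider a heavy mediator, giving the operator $C\,\bar\chi\gamma^\mu\chi\;\bar\nu\gamma_\mu P_L\nu$. The annihilation and scattering cross-sections, for neutrino momentum $k\ll m_\chi$, are

$$\langle\sigma v\rangle=\frac{C^2m_\chi^2}{4\pi},\qquad\frac{d\sigma}{d\Omega}=\frac{C^2k^2}{8\pi^2}(1+\cos\vartheta).\tag{2.6}$$

The momentum-transfer cross-section is $\sigma_T=C^2k^2/3\pi$. Summing over $\nu$ and $\bar\nu$ with Fermi distribution $n_F$, the drag rate [15, 16] is

$$\Gamma=\frac{2}{3m_\chi T}\int\frac{d^3k}{(2\pi)^3}\,n_F(1-n_F)\,k^2\sigma_T=\frac{62\pi^4}{189}\,\frac{\langle\sigma v\rangle T^6}{m_\chi^3}.\tag{2.7}$$

We used $\int k^6n_F(1-n_F)\,dk=31\pi^6T^7/42$. The last form in Eq. (2.7) holds for any number of coupled flavours.

Decoupling occurs at $\Gamma=H=1.66\sqrt{g_*}\,T^2/M_{\rm Pl}$. Taking $g_*=10.75$, which underestimates $T_d$, we find

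$$T_d=0.29\ {\rm GeV}\left(\frac{m_\chi}{\rm TeV}\right)^{3/4}\left(\frac{\langle\sigma v\rangle_{\rm th}}{\langle\sigma v\rangle}\right)^{1/4}.\tag{2.8}$$

The cusp signal is then fixed by the mass and the cross-section:

$$J_H=8.63\times10^{14}\,\frac{f}{0.5}\,L^5\ {\rm GeV^2\,cm^{-5}},\qquad L=41.68+\frac74\ln\frac{m_\chi}{\rm TeV}-\frac14\ln\frac{\langle\sigma v\rangle}{\langle\sigma v\rangle_{\rm th}}.\tag{2.9}$$

Raising the cross-section tenfold lowers $J_H$ by only 6–8%. For forecasts we evaluate it at the thermal value.

### 2.4 Neutrino background

The background consists of atmospheric and astrophysical neutrinos. We describe their sum, near the signal energy, by an intensity proportional to $E^{-\gamma}$ with $\gamma\le3.7$, averaged over zenith angle. As in Ref. [6], it is first treated as known. Section 4.2 relaxes this.

## 3 Detector modelling and statistical analysis

### 3.1 Detector response

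Let $u=\ln(\hat E/m_\chi)$, with $\hat E$ the reconstructed energy. Our model has four ingredients.

- The effective area scales as $E^a$ with $a\le2.3$. The background counts per unit $u$ are then $b(u)\propto e^{-\kappa u}$, where $\kappa=\gamma-1-a$.
- The error $\ln(\hat E/E)$ is a Gaussian of width $\sigma_E$ plus an arbitrary independent term whose distribution does not depend on $E$. This term can describe missing energy in $\nu_\tau$ and neutral-current events, or muon energy loss.
- The sky is divided into equal pixels, each with the area of a cone of radius $\theta$. Following Ref. [6], $\theta$ is twice the angular resolution.
- Only up-going events are used, so the sky-averaged visibility is $1/2$. At the Galactic Centre it is 0.63 [6], and we use the larger value $v=2/3$ for the whole central region.

The exposure and the normalisation of the effective area cancel from our results. We neglect the difference in Earth absorption between the Galactic Centre and the sky average.

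### 3.2 Maximum-likelihood ratio

Let $s_i$ and $b_i$ be the expected signal and background in bin $i$. The Poisson test statistic on background-only Asimov data [17] is

$${\rm TS}=2\sum_ib_i\,F(s_i/b_i),\qquad F(\tau)=\tau-\ln(1+\tau).\tag{3.1}$$

The 95% CL sensitivity is the cross-section at which ${\rm TS}=2.71$.

We need the following properties of $F$ for $\tau\ge0$. It is increasing and convex with $F(0)=0$, so that $F(\tau_1+\tau_2)\ge F(\tau_1)+F(\tau_2)$. The ratio $F/\tau^2$ is decreasing, and

$$\frac{\tau^2}{1+2\tau/3}\le2F(\tau)\le\tau^2.\tag{3.2}$$

Let $s(u)$ be the reconstructed spectrum of an unredshifted source, per unit solid angle, J-factor and cross-section. Define $\phi=s/\sqrt b$ and $\|\phi\|^2=\int\phi^2du$. We now bound TS from above for the smooth halo and from below for the cusps.

### 3.3 Upper bound for the smooth halo

Equation (3.2) gives ${\rm TS}\le\sum s_i^2/b_i$, and the Cauchy–Schwarz inequality bounds the sum over energy bins by $\|\phi\|^2$.

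For the angular sum, note that $J$ decreases with $\psi$. Any $k$ pixels therefore collect no more signal than the central cap of the same total area. The sum of squares is consequently largest for one central pixel surrounded by rings. Applying Cauchy–Schwarz to the rings gives

$${\rm TS}_{\rm NFW}\le\langle\sigma v\rangle^2\|\phi\|^2\;2\pi v\,J_0^2\,\Lambda(\theta),\tag{3.3}$$

$$\Lambda(\theta)=\frac{\big(\int_0^\theta K\,d\psi\big)^2}{1-\cos\theta}+\int_\theta^\pi\frac{K^2}{\sin\psi}\,d\psi .\tag{3.4}$$

Table 1 gives the values. Since $K\to1$ at small angles, $\Lambda$ grows only logarithmically as the resolution improves. This is why a faint all-sky signal can compete with the Galactic Centre.

| angle | 0.2° | 0.4° | 1° | 2° | 4° | 14° | 30° | 60° | 90° |
|---|---|---|---|---|---|---|---|---|---|
| $K$ | 0.977 | 0.959 | 0.914 | 0.855 | 0.761 | 0.486 | 0.280 | 0.127 | 0.068 |
| $\Lambda$ | 5.08 | 4.39 | 3.49 | 2.81 | 2.16 | 1.08 | – | – | – |

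*Table 1. The functions in Eqs. (2.2) and (3.4).*

For a Burkert halo in the $30^\circ$ region used in Ref. [6], the bound $J\le J_B(0)$ replaces $\Lambda$ by

$$\Lambda_B=(1-\cos30^\circ)\,(0.49)^2=0.032.\tag{3.5}$$

A smaller region, coarser bins or additional Galactic background can only lower TS, so Eq. (3.3) covers those cases too.

### 3.4 Lower bound for the cusps

A redshift $x$ moves the signal from $u+x$ to $u$. It multiplies the effective area by $e^{-ax}$ and the background by $e^{\kappa x}$. By Eq. (2.5), the cusp signal divided by $\sqrt b$ is $\langle\sigma v\rangle J_H\,\phi_c$, with

$$\phi_c(u)=\eta\,\phi(u)+\int_0^\infty dx\,\frac{H_0}{H}\,e^{-(a+\kappa/2)x}\,\phi(u+x).\tag{3.6}$$

In a flat $\Lambda$CDM universe $H\le H_0e^{3x/2}$. Also $a+\kappa/2=(a+\gamma-1)/2\le5/2$. The kernel in Eq. (3.6) is therefore at least $e^{-px}$ with $p=4$.

Define the autocorrelation $c(t)=\int\phi(u)\phi(u+t)\,du/\|\phi\|^2$, which is even in $t$, and let $r=\int_0^\infty e^{-pt}c(t)\,dt$. Squaring Eq. (3.6) produces the double integral

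$$\int_0^\infty\!\!\int_0^\infty e^{-p(x+x')}c(x-x')\,dx\,dx'=2r\int_0^\infty e^{-2px'}dx'=\frac rp .$$

Hence

$$\|\phi_c\|^2\ge\|\phi\|^2\left[\eta^2+2\eta r+\frac rp\right].\tag{3.7}$$

It remains to bound $r$ for an arbitrary annihilation spectrum. The function $s$ is a Gaussian of width $\sigma_E$ convolved with a positive measure. Multiplication by $e^{\kappa u/2}$ only shifts and rescales each Gaussian, so $\phi$ has the same form, with some positive measure $\mu$. Setting $D=w-w'$ and symmetrising under $w\leftrightarrow w'$,

$$c(t)=e^{-t^2/4\sigma_E^2}\;\frac{\iint d\mu(w)\,d\mu(w')\,e^{-D^2/4\sigma_E^2}\cosh(tD/2\sigma_E^2)}{\iint d\mu(w)\,d\mu(w')\,e^{-D^2/4\sigma_E^2}}\;\ge\;e^{-t^2/4\sigma_E^2}.\tag{3.8}$$

A line with a purely Gaussian response is thus the least favourable case. For every spectrum, $\|\phi_c\|^2\ge Q\|\phi\|^2$, where

$$Q=\eta^2+\left(2\eta+\frac1p\right)\sqrt\pi\,\sigma_E\,e^{p^2\sigma_E^2}\,{\rm erfc}(p\,\sigma_E).\tag{3.9}$$

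This gives $Q=0.159$, $0.213$ and $0.247$ for $\sigma_E=0.1$, $0.25$ and $0.62$.

We now integrate over the sky with mean visibility $1/2$, using fine energy bins and the lower bound in Eq. (3.2):

$${\rm TS}_c\ge\frac{\langle\sigma v\rangle^2\|\phi\|^2\;2\pi J_H^2\,Q}{1+2\tau/3}.\tag{3.10}$$

Here $\tau$ is the largest signal-to-background ratio of the cusp flux. At the sensitivity threshold $\tau\approx1.6/\sqrt B$, where $B$ is the all-sky background count under the signal. The denominator shifts the limit by 3% for $B=300$ and 12% for $B=20$, and we omit it below.

### 3.5 The gain in sensitivity

Let $\langle\sigma v\rangle_0$ be the sensitivity found with the smooth NFW halo alone. At this cross-section ${\rm TS}_{\rm NFW}=2.71$, so Eq. (3.3) gives a lower bound on $\|\phi\|^2$. Inserting it in Eq. (3.10),

$${\rm TS}_c\ge2.71\,G_c^2\,\frac{\langle\sigma v\rangle^2}{\langle\sigma v\rangle_0^2},\qquad G_c=\frac{J_H}{J_0}\sqrt{\frac{Q}{v\,\Lambda}}.\tag{3.11}$$

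Any smooth halo only increases TS. If the halo is NFW, superadditivity gives ${\rm TS}\ge{\rm TS}_{\rm NFW}+{\rm TS}_c$. Because $F/\tau^2$ decreases, ${\rm TS}_{\rm NFW}\ge2.71\,\langle\sigma v\rangle^2/\langle\sigma v\rangle_0^2$ for $\langle\sigma v\rangle\le\langle\sigma v\rangle_0$. Our main result follows:

$$\boxed{\;\langle\sigma v\rangle_{\rm lim}\le\frac{\langle\sigma v\rangle_0}{G_c}\ \ \text{(any inner halo)},\qquad\langle\sigma v\rangle_{\rm lim}\le\frac{\langle\sigma v\rangle_0}{\sqrt{1+G_c^2}}\ \ \text{(NFW)}.\;}\tag{3.12}$$

Replacing $\Lambda$ by $\Lambda_B$ gives the gain $G_B$ over a smooth Burkert analysis. Test statistics of independent event classes add, so a combined analysis gains at least the smallest $G_c$ among its classes.

## 4 Results and discussion

Table 2 evaluates Eq. (3.12). The track energy resolution, 0.27 in $\log_{10}E$, is that of Ref. [6]. The other resolutions are representative values based on Refs. [6, 18]. A poorer resolution in either angle or energy increases the relative gain.

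| Sample | $m_\chi$ | $\theta$ | $\sigma_E$ | $J_H/J_0$ | $G_c$ | $\sqrt{1+G_c^2}$ | $G_B$ |
|---|---|---|---|---|---|---|---|
| ORCA | 10 GeV | 14° | 0.25 | 0.68 | 0.37 | 1.07 | 2.1 |
| ORCA | 100 GeV | 4° | 0.25 | 1.20 | 0.46 | 1.10 | 3.8 |
| ARCA tracks | 1 TeV | 1° | 0.62 | 2.00 | 0.65 | 1.19 | 6.8 |
| ARCA tracks | 10 TeV | 0.4° | 0.62 | 3.17 | 0.92 | 1.36 | 10.7 |
| ARCA tracks | 100 TeV | 0.2° | 0.62 | 4.84 | 1.31 | 1.64 | 16 |
| ARCA showers | 10 TeV | 4° | 0.1 | 3.17 | 1.05 | 1.45 | 8.6 |
| ARCA showers | 100 TeV | 2° | 0.1 | 4.84 | 1.41 | 1.73 | 13 |

*Table 2. Lower bounds on the gain in sensitivity for $f=0.5$. The last three columns compare cusps alone with NFW, cusps plus NFW with NFW, and cusps alone with Burkert.*

The track rows also apply to the unsmeared energy bins of Ref. [6]. A bin of half-width 0.62 centred on the line collects at least $\eta+(1-e^{-3.8\times0.62})/3.8=0.498$ in units of $J_H$, where $3.8$ bounds $a+3/2$. Its square reproduces $Q=0.247$.

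**KM3NeT.** Even for $\theta=0.2^\circ$, $G_c$ exceeds one above about 25 TeV. From there to 100 TeV, the thermal reach found in Ref. [6] holds with the smooth halo removed entirely. At 1 TeV, removing it costs at most a factor 1.5, compared with the factor 5 previously lost to a core. By Eq. (3.8), the same bounds apply to the continuum and box spectra of Ref. [6], wherever the power-law description is adequate.

Our ratio $G_B/G_c\approx10$ is larger than the Burkert-to-NFW ratio of about 5 in Ref. [6]. Equation (3.3) is only an upper bound, so the two are compatible. Calibrating on the Burkert curve of that paper would give larger gains, but we keep the weaker calibration.

**TRIDENT.** We assume that this detector follows the model of Sec. 3.1, with resolutions at 10 TeV no better than those in Table 2. Its lower latitude makes $v=2/3$ conservative. Starting from $\langle\sigma v\rangle_0=5\times10^{-27}\,{\rm cm^3\,s^{-1}}$ [7] and using the smaller gain, $G_c=0.92$, we obtain at 10 TeV

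$$\langle\sigma v\rangle_{\rm lim}\le\begin{cases}3.7\times10^{-27}\ {\rm cm^3\,s^{-1}}&\text{NFW},\\[2pt]5.4\times10^{-27}\ {\rm cm^3\,s^{-1}}&\text{any inner halo}.\end{cases}\tag{4.1}$$

The second value is four times below the thermal cross-section. It is also insensitive to the Galactic plane emission that can imitate a central signal [7], since masking $|b|<5^\circ$ removes only 9% of the sky.

### 4.1 Comparison with present data

The cusp flux can also be compared with the measured diffuse spectrum. Consider $\chi\chi\to\nu\bar\nu$ and a band of width $\Delta=(\ln10)/3$ centred on the line. Using $\int_0^{\Delta/2}e^{-x}(H_0/H)\,dx=0.287$, the mean flux per flavour in this band is

$$\overline{E^2\Phi}=\frac{\langle\sigma v\rangle\,J_H\,(\eta+0.287)}{12\pi\,m_\chi\,\Delta}.\tag{4.2}$$

IceCube's starting events from 5 TeV to 10 PeV are fitted by a broken power law, which agrees with a band-by-band fit [19]. The indices are $1.72^{+0.26}_{-0.35}$ and $2.84^{+0.11}_{-0.09}$, and the break is at 33 TeV. The flux per flavour at 100 TeV is $E^2\Phi=2.28^{+0.22}_{-0.20}\times10^{-8}\ {\rm GeV\,cm^{-2}\,s^{-1}\,sr^{-1}}$.

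Requiring Eq. (4.2) to stay below twice the entire fitted flux gives

$$\langle\sigma v\rangle\lesssim(2.0,\ 2.7,\ 10)\times10^{-25}\ {\rm cm^3\,s^{-1}}\quad\text{at}\quad m_\chi=(7.5,\ 10,\ 100)\ {\rm TeV}.\tag{4.3}$$

This is a flux-envelope estimate with no confidence level attached, and we do not claim that it is stronger than the limits of Ref. [5]. It indicates that existing data come within an order of magnitude of the thermal value without using the inner Galaxy.

### 4.2 Discussion of uncertainties

**Background shape.** An isotropic signal has no off-source region, so we check how much sensitivity survives when the background is measured in energy sidebands. Take a line in the shower sample, with a Gaussian response, $\sigma_E=0.1$, $a=1$ and $\kappa=1.7$. Divide the events into lower, signal and upper bands with edges $u=-0.65,-0.25,0.15,0.55$, and form

$$X=N_S-\sqrt{N_LN_U}.\tag{4.4}$$

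At large counts its mean vanishes for any power-law background, whatever the normalisation and slope. For bands of width $d=0.4$, its response to a signal and its variance are

$$\delta X=s_S-\tfrac12\left(e^{-\kappa d}s_L+e^{\kappa d}s_U\right),\qquad{\rm Var}\,X=b_S\left(1+\tfrac12\cosh\kappa d\right)=0.719\,b(0).\tag{4.5}$$

A unit line contributes $(s_L,s_S,s_U)=(0.006,0.927,0.067)$.

For the redshifted component we use $H_0/H\simeq e^{-0.6x}$, which is accurate in the signal band and overestimates the lower sideband. With $\lambda=a+0.6$ and $\mathcal N$ the normal distribution function, the counts below $u$ are

$$\frac1\lambda\left[\mathcal N\!\left(\frac u{\sigma_E}\right)+e^{\lambda u+\lambda^2\sigma_E^2/2}\,\mathcal N\!\left(-\frac u{\sigma_E}-\lambda\sigma_E\right)\right].\tag{4.6}$$

This component contributes $(0.200,0.198,0.003)$. Adding $\eta$ times the line gives $\delta X=0.368$, and so $\delta X^2/{\rm Var}\,X=0.188/b(0)$. With a known background the corresponding quantity is $Q\|\phi\|^2=0.452/b(0)$. The sideband method therefore retains a fraction $\sqrt{0.188/0.452}=0.64$ of $G_c$.

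Showers are the more sensitive TRIDENT sample [7], so discarding tracks costs at most $\sqrt2$. The profile-independent reach becomes

$$\frac{\sqrt2\times5\times10^{-27}}{0.64\times1.05}\simeq1.1\times10^{-26}\ {\rm cm^3\,s^{-1}},$$

which is still below the thermal value. Equation (4.4) does not remove spectral curvature. That must be modelled, especially near the break at 33 TeV.

**Cusp luminosity.** This is the main uncertainty, and all our results are conditional on it. Equation (2.4) is a fit to a simulation-calibrated model, and we use it up to large values of $m_\chi T_d$. It also assumes that the primordial spectrum is not suppressed on small scales. A merger-tree calculation finds a lower boost than the peak-based estimate [20].

Both $G_c$ and $G_B$ are proportional to $f$, so Table 2 is easily rescaled. Dividing $f$ by four removes almost all the gain over NFW but leaves $G_B=1.7$–$4$ for ARCA. The second line of Eq. (4.1) then becomes $2.2\times10^{-26}\,{\rm cm^3\,s^{-1}}$, which just reaches the thermal value.

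**Other inputs.** At 10 TeV, lowering $T_d$ tenfold reduces $G_c$ by 23%. Lowering $\eta$ to 0.22 reduces it by 8% for tracks. For showers, an energy resolution of 5% in place of 10% reduces it by 12%.

## 5 Implications for simple dark matter models

The particle model affects $J_H$ only through $T_d$. We compare the two heavy-mediator models of Ref. [6] with the contact result $T_d^0$ of Eq. (2.8), at equal cross-section into neutrinos. Charged leptons are treated as massless, which overestimates the drag.

*Scalar mediator.* A doublet $\varphi$ with Yukawa coupling $y$ gives, after a Fierz transformation, equal vector and axial DM couplings. Their coefficient is $y^2/4(m_\varphi^2+m_\chi^2)$ in annihilation and $y^2/4(m_\varphi^2-m_\chi^2)$ in scattering.

The axial coupling adds $3-\cos\vartheta$ to the angular factor in Eq. (2.6), which multiplies $\sigma_T$ by six. The charged lepton doubles the rate again. Since $T_d$ scales as the rate coefficient to the power $-1/4$,

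$$\frac{T_d}{T_d^0}\ge12^{-1/4}\left(\frac{m_\varphi^2-m_\chi^2}{m_\varphi^2+m_\chi^2}\right)^{1/2}.\tag{5.1}$$

For $m_\varphi\ge1.1\,m_\chi$ and $m_\chi\ge1$ TeV, this lowers $J_H$ by at most 20%.

*Gauged $U(1)_{L_\mu-L_\tau}$.* Here the coefficients are proportional to $1/|4m_\chi^2-m_{Z'}^2|$ in annihilation and $1/m_{Z'}^2$ in scattering. Muons and taus at most triple the drag, so

$$\frac{T_d}{T_d^0}\ge3^{-1/4}\,\frac{m_{Z'}}{|4m_\chi^2-m_{Z'}^2|^{1/2}}.\tag{5.2}$$

For $m_{Z'}\ge m_\chi\ge1$ TeV, $J_H$ falls by at most 10%.

The ARCA rows of Table 2 therefore carry over to both models within 20%. Cusps also enhance the gamma rays from the charged-lepton channels, which should be included when comparing the two probes. Our results do not cover the secluded regime, where a light mediator can change both the decoupling and the internal structure of the cusps.

## 6 Conclusions

Prompt cusps give annihilating DM a nearly isotropic neutrino flux. For DM coupled to neutrinos through a heavy mediator, its size follows from the mass, the cross-section and the cusp survival fraction. Equation (3.12) turns a Galactic Centre forecast into a bound on the sensitivity to this flux, for any annihilation spectrum.

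With the published cusp abundance, the 1–100 TeV sensitivity of a KM3NeT-like detector improves by at least 1.2–1.7 for an NFW halo and 7–16 for a Burkert halo. TRIDENT reaches $5.4\times10^{-27}\,{\rm cm^3\,s^{-1}}$ at 10 TeV for any inner profile, so a core would no longer protect a thermal relic from a null result.

The gain for ORCA with an NFW halo is small, and the gap between ORCA and ARCA remains. Our forecasts are analytic rescalings of published ones and do not replace a detector simulation. The most useful next steps are a firmer determination of the cusp abundance and a fit of Eq. (2.5) to existing IceCube shower data.
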